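\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipos}[teor]{Hypotheses}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pu}{{\cdot}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\wt}{\w\pu t}
\newcommand{\ws}{\w\pu s}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lin}{Lin}

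\begin{document}
\title[Convergence of state-dependent neural networks]
{Optimal conditions for the global attractor of a neural network with
state-dependent delay to be a copy of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Elia, Maroto, N\'u\~nez and Obaya proved that the global attractor of an
almost periodic two-neuron network with state-dependent delay is a copy of the
base if all its minimal sets are exponentially stable. Necessary and sufficient
conditions are obtained here for any number of neurons and delays: over any
compact base when the attraction is exponential, in which case the optimal
global rate is found, and over any minimal base when no rate is required. The
bases for which the original criterion is valid are characterized. For constant
weights, the explicit inequality $b+c+2\sqrt{cLJ}\le a$ is shown to be
sufficient, where $a$ bounds the decay from below, $b$ and $c$ bound the
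instantaneous and delayed weights, and $L$ and $J$ are Lipschitz constants of
the delays and of the inputs. This inequality is optimal, already for the
original two-neuron model with periodic inputs.
\end{abstract}
\maketitle

\section{Introduction}
A neural network driven by an external signal is reliable if its long-term
response depends on the signal and not on the initial state. In the
skew-product formalism, this means that the global attractor $\mA$ is a
\emph{copy of the base}: the graph of a continuous map defined on the hull of
the coefficients. Our objective is to determine when this happens for the
family of state-dependent delay differential equations (SDDEs)
\begin{equation}\label{model}
\begin{split}
\dot y_i(t)={}&-a_i(\wt)\,y_i(t)+\sum_{j=1}^n b_{ij}(\wt)\,f_j(y_j(t))\\
&+\sum_{j=1}^n c_{ij}(\wt)\,f_j\big(y_j(t-\tau_{ij}(y(t)))\big)+I_i(\wt)\,,
\qquad 1\le i\le n\,,
\end{split}
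\end{equation}
where $(t,\w)\mapsto\wt$ is a continuous flow on a compact metric space $\W$.
The hull construction embeds in such a family any network with bounded and
uniformly continuous coefficients.

The closest work is that of Elia \emph{et al.}~\cite{emno}. They consider what
we call the \emph{two-neuron model}: $n=2$, $b_{12}=b_{21}=c_{11}=c_{22}=0$,
a single delay, $|f_j|\le1$ and $0\le\dot f_j\le1$. For almost periodic
coefficients with $\inf a_i>0$, they prove that $\mA$ exists. Their Theorem~3.7
states that, if every minimal set is exponentially stable, then $\mA$ is a copy
of the base and attracts exponentially, with a constant depending on the size
of the initial data. It relies on the theory of Maroto
\emph{et al.}~\cite{mano1,mano2}.

That stability, or negativity of the Lyapunov exponents, forces a compact
invariant set to be a finite cover of the base is an idea developed by Sacker
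and Sell~\cite{sase}, Sturman and Stark~\cite{stst}, and J\"ager and
Keller~\cite{jake}. Convergence criteria based on the asymptotic stability of
all the solutions can be found in Cheban~\cite{cheb}, and the recent work of
Vrabel~\cite{vrab} treats arbitrary compact bases under a contraction condition
on the whole fiber. For networks whose delays do not depend on the state, the
dominance of the decay over the weights is a well-known sufficient condition:
see Lu and Chen~\cite{luch} and Novo \emph{et al.}~\cite{noos}. Its
counterpart for SDDEs in \cite{emno} involves the derivatives of the solutions
lying in the unknown attractor.

The paper is arranged as follows. Section~\ref{sec2} collects the
preliminaries. In Section~\ref{sec3} we obtain $\mA$ assuming only that the
decay rates have positive means, and we characterize when it is an
exponentially stable copy of the base, with no recurrence condition on $\W$
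(Theorem~\ref{main}). In the setting of \cite{emno}, the result says that
exponential stability is needed for just \emph{one} minimal set. For the other
ones, Lyapunov stability of some solutions over a nonmeager set of equations is
enough. The exponential estimate then holds with a single constant on the whole
phase space, and we compute the supremum of its rates. Theorem~\ref{bases}
identifies the bases for which the criterion of \cite{emno} remains true, and
Theorem~\ref{nonexp} characterizes the copies of a minimal base without any
exponential assumption.

Section~\ref{sec4} deals with conditions on the coefficients alone. For constant
weights, Theorem~\ref{sharp} shows that the exact substitute for the dominance
condition $b+c<a$ is
\[
 b+c+2\sqrt{c\,L\,J}\le a\,.
\]
The harder part is its optimality: whenever it fails, we construct a two-neuron
model with an unstable periodic solution. Finally, Section~\ref{sec5} proves
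that the attractor simulated in \cite{emno} is a copy of the base, a question
left open there.

\section{Basic notions and preliminary results}\label{sec2}
We use the maximum norm $|\cdot|$ in $\R^n$. Given $r>0$, the space
$C:=C([-r,0],\R^n)$ has the supremum norm $\n{\cdot}_C$, and its subspace $W$ of
Lipschitz functions has the norm
$\n{x}:=\max(\n{x}_C,\n{\dot x}_{L^\infty})$. We write $y_t(s):=y(t+s)$. The
letter $K$ denotes positive constants which may change from line to line.

All measures are Borel probability measures on $\W$. The Krylov--Bogolyubov
argument shows that, if $g\in C(\W,\R)$ and $\int g\,d\nu<-\beta$ for every
invariant $\nu$, then
\begin{equation}\label{KB}
 \int_0^t g(\ws)\,ds\le K-\beta t\qquad\text{for $\w\in\W$ and $t\ge0$}\,.
\end{equation}
We will also need the following results. In the first two, $T$ is a continuous
self-map of a compact metric space.
\begin{itemize}
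\item[\bf R1] (Semi-uniform ergodic theorem \cite{schr,stst}, in the form of
\cite[Appendix A]{morr}.) If $(g_k)$ is a subadditive sequence of upper
semicontinuous functions with values in $[-\infty,\infty)$, then there is a
$T$-ergodic measure for which $\lim_k g_k/k=\lim_k(\max g_k)/k$ almost
everywhere.
\item[\bf R2] (Jenkinson \cite{jenk}.) If $\nu$ is $T$-ergodic, then there is a
continuous $g$ with $\int g\,d\nu=0$ and $\int g\,d\nu'<0$ for any other
$T$-invariant measure $\nu'$. The same holds for flows, since an ergodic
measure of a flow is ergodic for some time-$t$ map \cite{push}.
\item[\bf R3] (Henry \cite[Theorem 5.1.5]{henr}.) If a continuous map of a
Banach space has the form $z\mapsto Ez+O(\n{z}^2)$ near $0$, where $E$ is a
bounded linear operator with spectral radius greater than $1$, then $0$ is an
unstable fixed point.
\item[\bf R4] (Halanay's inequality \cite{hala}.) If
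$|\dot z_i(t)+A_i(t)z_i(t)|\le B_i(t)\n{z_t}_C$ for all $i$ and $t\ge0$, with
$0\le B_i\le K$ and $A_i-B_i\ge\gamma>0$, then
$|z(t)|\le e^{-\beta t}\n{z_0}_C$ for any $\beta>0$ with
$\beta+K(e^{\beta r}-1)<\gamma$.
\end{itemize}

\subsection{The semiflow and its linearization}
The next conditions are in force throughout the paper.
\begin{hipos}\label{hip}
The functions $a_i,b_{ij},c_{ij},I_i\colon\W\to\R$ are continuous, each
$f_j\colon\R\to\R$ is bounded and $C^1$, each
$\tau_{ij}\colon\R^n\to[0,r]$ is $C^1$, and
\[
 \underline a:=\min\Big\{\int_\W a_i\,d\nu\;\Big|\;1\le i\le n,\
 \nu\text{ invariant}\Big\}>0\,.
\]
\end{hipos}
Write \eqref{model} as $\dot y(t)=F(\wt,y_t)$. The facts in this subsection
are essentially those of \cite{mano1,mano2}; we give the arguments because
several delays are now present. Since $F$ is continuous on $\W\times C$, there
is a solution with any initial state $y_0=x\in W$. All the terms of $F$ but the
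decay are bounded. Hence \eqref{KB} and variation of constants show that the
solution is global, and that $u(t,\w,x):=y_t$ satisfies
\begin{equation}\label{diss}
 \n{u(t,\w,x)}\le K_\beta\,(e^{-\beta t}\n{x}+1)
 \qquad\text{for $t\ge0$ and $0<\beta<\underline a$}\,.
\end{equation}
Let $\mB\subset W$ be bounded. The inequality
$|x(-\tau)-\bar x(-\bar\tau)|\le\n{x-\bar x}_C+\n{\bar x}\,|\tau-\bar\tau|$
yields $|F(\w,x)-F(\w,\bar x)|\le K\n{x-\bar x}_C$ on $\W\times\mB$. By
\eqref{diss} and Gronwall's lemma, the solution is unique, and
\begin{equation}\label{lip}
 \n{u(t,\w,x)-u(t,\w,\bar x)}\le Ke^{Kt}\n{x-\bar x}
 \qquad\text{for $x,\bar x\in\mB$}\,.
\end{equation}
Moreover, $\mB$ is relatively compact in $C$, so that $F$ is uniformly
continuous on $\W\times\mB$ for the norm of $C$. Consequently, each map
$\zeta_t(\w,x):=(\wt,u(t,\w,x))$ is continuous on $\W\times W$ and, by the
Arzel\`a--Ascoli theorem, $\zeta_r$ takes bounded sets to relatively compact
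sets.

A set $\mK\subset\W\times W$ is \emph{invariant} if $\zeta_t(\mK)=\mK$ for all
$t\ge0$. Its fibers are denoted by $\mK_\w$. Omega-limit sets are compact and
invariant. On a compact invariant set the topologies of $C$ and $W$ agree, and
the semiflow is jointly continuous.

\begin{defi}
Two points $x,\bar x$ of the fiber over $\w$ are \emph{asymptotic} if
$d(t):=\n{u(t,\w,x)-u(t,\w,\bar x)}$ tends to $0$ as $t\to\infty$. The point
$(\w,\bar x)$ is \emph{stable} if $\sup_{t\ge0}d(t)\to0$ as $x\to\bar x$, and
\emph{attractive} if every $x$ near $\bar x$ is asymptotic to $\bar x$. A
compact invariant set $\mK$ is \emph{exponentially stable}, with rate $\beta>0$
and radius $\delta>0$, if $d(t)\le Ke^{-\beta t}d(0)$ for $t\ge0$ whenever
$(\w,\bar x)\in\mK$ and $d(0)<\delta$.
\end{defi}

Let $\mK$ be compact and invariant. For $p=(\w,x)\in\mK$ the function $x$ is
$C^1$, and we set
\[
\begin{split}
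 (D(p)z)_i:={}&-a_i(\w)z_i(0)+\sum_j b_{ij}(\w)\dot f_j(x_j(0))\,z_j(0)\\
 &+\sum_j c_{ij}(\w)\dot f_j(x_j(-\tau_{ij}))
 \big[z_j(-\tau_{ij})-\dot x_j(-\tau_{ij})\,\nabla\tau_{ij}\cdot z(0)\big]\,,
\end{split}
\]
with $\tau_{ij}$ and $\nabla\tau_{ij}$ evaluated at $x(0)$. Let
$\Phi(t,p)\in\Lin(W,W)$ be the solution operator of the variational equation
$\dot z(t)=D(\zeta_t(p))\,z_t$. The \emph{upper Lyapunov exponent} of $\mK$ is
\[
 \lambda_\mK:=\lim_{t\to\infty}\frac1t\,\ln\sup_{p\in\mK}\n{\Phi(t,p)}
 \in[-\infty,\infty)\,.
\]

\begin{lema}\label{lin}
\begin{itemize}
\item[(i)] For each $t\ge0$, $\Phi(t,p)$ is norm-continuous in $p$, and
$u(t,\w,x+z)=u(t,\w,x)+\Phi(t,p)z+o(\n{z})$ uniformly in $p=(\w,x)\in\mK$.
Along a $C^2$ solution, the remainder is $O(\n{z}^2)$ if the functions $f_j$
and $\tau_{ij}$ are $C^2$.
\item[(ii)] $\mK$ is exponentially stable with any rate
$\beta\in(0,-\lambda_\mK)$, and with no rate greater than $-\lambda_\mK$.
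\end{itemize}
\end{lema}
\begin{proof}
(i) Let $\varpi$ be a common modulus of continuity of the functions $\dot x$
for $(\w,x)\in\mK$. For $\tau,\tau'\in[0,r]$ and $\Delta:=\tau'-\tau$,
\[
 |(x+z)(-\tau')-(x+z)(-\tau)+\dot x(-\tau)\Delta|
 \le\big(\n{z}+\varpi(|\Delta|)\big)\,|\Delta|\,.
\]
Therefore $F(\w,x+z)=F(\w,x)+D(p)z+o(\n{z})$ uniformly on $\mK$, with
remainder $O(\n{z}^2)$ in the $C^2$ case. In addition, $D$ is bounded as a map
into $\Lin(C,\R^n)$ and continuous as a map into $\Lin(W,\R^n)$. Gronwall's
lemma and \eqref{lip} give the required estimates in the norm of $C$, and the
equations then give them for the derivatives.

(ii) If $0<\beta<-\lambda_\mK$, take $T$ with
$\n{\Phi(T,p)}\le e^{-\beta T}/2$ on $\mK$. By (i), $\zeta_T$ multiplies small
fiber distances to the points of $\mK$ by at most $e^{-\beta T}$. Iterate, and
use \eqref{lip} for the intermediate times. Conversely, a rate $\beta$ and (i)
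yield $\n{\Phi(t,p)}\le Ke^{-\beta t}$.
\end{proof}

\section{The shape of the global attractor}\label{sec3}
\subsection{Existence}
A \emph{global attractor} is a compact invariant set which attracts every
bounded subset of $\W\times W$ in the Hausdorff semidistance.

\begin{teor}\label{exist}
There exists a global attractor $\mA$. It consists of the points $(\w,y_0)$
such that $y$ is a bounded solution of \eqref{model} on $\R$. Each fiber
$\mA_\w$ is nonempty and connected.
\end{teor}
\begin{proof}
By \eqref{diss}, there is a ball $\mB$ such that $\W\times\mB$ absorbs the
bounded sets. The closure of $\zeta_r(\W\times\mB)$ is then a compact absorbing
set. The existence and the description of $\mA$ follow in the standard way
\cite{hale}, which only requires the continuity of each $\zeta_t$. The sets
$u(t,\w\pu(-t),\mB)$ are nonempty and connected, and they contain $\mA_\w$.
Since $\mA$ is compact and attracts $\W\times\mB$, for large $t$ they lie in
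any given open set containing $\mA_\w$. This proves the last assertion.
\end{proof}

\begin{nota}\label{rem}
1.~The condition $\underline a>0$ cannot be relaxed. If the linear family
$\dot y_i=-a_i(\wt)\,y_i$ has a global attractor, it is $\W\times\{0\}$. Then
$\int_0^Ta_i(\ws)\,ds\ge1$ for some $T$ and all $\w$ and $i$, so that
$\underline a\ge1/T$.

2.~By compactness, $\w\mapsto\diam\mA_\w$ is upper semicontinuous. If it
vanishes identically, then $\mA$ is the graph of a continuous map
$\ga\colon\W\to W$; that is, a copy of the base. In this case
$\n{u(t,\w,x)-\ga(\wt)}\to0$ uniformly on bounded sets, and so \eqref{lip}
shows that every point is stable and attractive.
\end{nota}

\subsection{Exponentially stable copies of an arbitrary base}
\begin{defi}
Let $\Lambda\subseteq\W$ be compact and invariant, and let $\mM$ be a compact
invariant set whose projection on $\W$ is $\Lambda$. We say that $\mM$ is
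\emph{minimal over $\Lambda$} if no proper compact invariant subset of $\mM$
projects onto $\Lambda$. We say that $\mM$ is \emph{weakly stable} if the
projection of the set of its stable points is nonmeager in $\Lambda$.
\end{defi}
By Zorn's lemma, any compact invariant set projecting onto $\Lambda$ contains
one which is minimal over $\Lambda$. If $\Lambda$ is minimal, these are just
the minimal subsets of $\Lambda\times W$. So, for a minimal base, condition (a)
below reads: all the minimal sets are weakly stable, and one of them is
exponentially stable.

\begin{teor}\label{main}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] For each ergodic measure $\nu$, all the sets which are minimal over
$\supp\nu$ are weakly stable, and one of them is exponentially stable.
\item[(b)] $\lambda_\mA<0$.
\item[(c)] $\mA$ is the graph of a continuous map $\ga\colon\W\to W$, and
there are $k,\beta>0$ with
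\begin{equation}\label{global}
 \n{u(t,\w,x)-\ga(\wt)}\le k\,e^{-\beta t}\,\n{x-\ga(\w)}
\end{equation}
for all $t\ge0$, $\w\in\W$ and $x\in W$.
\end{itemize}
In this case, the supremum of the rates $\beta$ for which \eqref{global} holds
with some $k$ is $\min(-\lambda_\mA,\underline a)$.
\end{teor}

Two lemmas precede the proof. The first one is a fibered Baire argument, in the
spirit of the dichotomy of Auslander and Yorke~\cite{auyo}.

\begin{lema}\label{baire}
Suppose that the omega-limit set of $p\in\Lambda\times W$ contains a weakly
stable set $\mM$ with projection $\Lambda$. Then, for each $\ep>0$, $p$ has a
neighborhood $\mO$ in $\Lambda\times W$ such that
\begin{equation}\label{equi}
 \sup_{t\ge0}\n{u(t,\w,x)-u(t,\w,x')}\le\ep
 \qquad\text{whenever $(\w,x),(\w,x')\in\mO$}\,.
\end{equation}
In particular, $p$ is stable.
\end{lema}
\begin{proof}
Let $\mM_k$ be the set of points $(\w,x)\in\mM$ such that
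$\n{u(t,\w,x+z)-u(t,\w,x)}\le\ep/2$ for all $t\ge0$ and $\n{z}\le2/k$. It is
compact, and hence a finite union of compact pieces of diameter at most $1/k$.
As $k$ varies, these countably many pieces cover the stable points of $\mM$.
Therefore, the projection of some piece $\mD\subseteq\mM_k$ contains a nonempty
open subset $\mU$ of $\Lambda$.

Take $(\w_0,x_0)\in\mD$ with $\w_0\in\mU$, and set
$\mO_0:=\mU\times\{x\mid\n{x-x_0}<1/k\}$. Two points of $\mO_0$ in the same
fiber are within $2/k$ of a common point of $\mD$ in that fiber, so that
$\mO_0$ satisfies \eqref{equi}. Since $\mO_0$ meets the omega-limit set of $p$,
there is $T$ with $\zeta_T(p)\in\mO_0$. Any small enough neighborhood of $p$
is mapped into $\mO_0$ by $\zeta_T$, and \eqref{lip} takes care of $t\in[0,T]$.
\end{proof}

\begin{lema}\label{pinch}
Suppose that all the points of $\{\w\}\times\mA_\w$ are stable. Let $\mM$ be a
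compact invariant set with $\mM_\w\ne\emptyset$, and let $\delta>0$ be such that
a point of $\mM$ and a point of $\mA$ in a common fiber are asymptotic whenever
their distance is less than $\delta$. Then $\lim_{t\to\infty}\diam\mA_{\wt}=0$.
\end{lema}
\begin{proof}
Fix $\bar x\in\mM_\w$. A point $x\in\mA_\w$ is asymptotic to $\bar x$ if and
only if $\n{u(t,\w,x)-u(t,\w,\bar x)}<\delta$ for some $t$. So the set of these
points is open in $\mA_\w$. It is closed, because its limit points are stable.
By connectedness, it is $\mA_\w$. Stability and compactness make the
convergence uniform on $\mA_\w$, and $\mA_{\wt}=u(t,\w,\mA_\w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b). Let $\nu$ be ergodic, $\Lambda:=\supp\nu$, and let $\mM$
be minimal over $\Lambda$ and exponentially stable, with rate $\beta$ and
radius $\delta$. By Birkhoff's theorem, for $\nu$-almost every $\w\in\Lambda$
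both the alpha-limit and the omega-limit sets of $\w$ are $\Lambda$. Fix such
an $\w$.

The omega-limit set of any point over $\w$ projects onto $\Lambda$, and hence
it contains a set which is minimal over $\Lambda$. By Lemma~\ref{baire}, all the
points over $\w$ are stable. By Lemma~\ref{pinch}, the relatively open set
$\mU:=\{\w'\in\Lambda\mid\diam\mA_{\w'}<\delta\}$ is nonempty. There are thus
arbitrarily large $t$ with $\w\pu(-t)\in\mU$. For each of them,
\[
 \diam\mA_\w=\diam u(t,\w\pu(-t),\mA_{\w\pu(-t)})\le2K\delta\,e^{-\beta t}.
\]
Consequently, $\mA_\w=\mM_\w$.

Now set $\varphi_t(\w):=\max_{x\in\mA_\w}\n{\Phi(t,\w,x)}$ for all $\w\in\W$.
These functions are upper semicontinuous, they are uniformly bounded for
$t\in[0,1]$, and $\varphi_{t+s}(\w)\le\varphi_t(\ws)\,\varphi_s(\w)$. Since
$\lambda_\mM<0$, we have just seen that the Borel set
\[
 \W_-:=\Big\{\w\;\Big|\;\limsup_{k\to\infty}\tfrac1k\ln\varphi_k(\w)<0\Big\}
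\]
has full measure for each ergodic measure of the flow, and so for each
invariant one. Let $\nu_1$ be the measure given by {\bf R1} for the time-one map
and $g_k=\ln\varphi_k$. The average of the translates of $\nu_1$ over
$s\in[0,1]$ is invariant for the flow. So there is $s\in[0,1]$ with
$\ws\in\W_-$ for $\nu_1$-almost every $\w$. As
$\varphi_{k+1}(\w)\le K\varphi_k(\ws)$, we get $\nu_1(\W_-)=1$, and hence
$\lambda_\mA<0$.

(b)$\Rightarrow$(c). Take any $\beta$ with
$0<\beta<\min(-\lambda_\mA,\underline a)$. By Lemma~\ref{lin}, $\mA$ is
exponentially stable with rate $\beta$ and some radius $\delta$. There is $N$
such that each fiber of $\mA$ is a union of $N$ sets of diameter less than
$\delta$. By invariance, it is also a union of $N$ sets of diameter at most
$K\delta e^{-\beta t}$, for every $t$. So it is finite and, being connected, a
singleton.

Remark~\ref{rem}.2, \eqref{lip} and the exponential stability show that
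\eqref{global} holds on each ball $\mB$, with a constant $k_\mB$. Suppose now
that $\rho:=\n{x-\ga(\w)}\ge1$, and set $T:=\beta^{-1}\ln\rho$. By \eqref{diss},
\[
 \n{u(t,\w,x)-\ga(\wt)}\le K(\rho\,e^{-\beta t}+1)\le2K\rho\,e^{-\beta t}
 \qquad\text{for $0\le t\le T$}\,.
\]
In particular, $u(T,\w,x)$ lies in a ball $\mB$ independent of $(\w,x)$. For
$t\ge T$, the left-hand side is therefore at most
$2Kk_\mB\,e^{-\beta(t-T)}=2Kk_\mB\,\rho\,e^{-\beta t}$. This proves
\eqref{global}.

(c)$\Rightarrow$(a). The only compact invariant set with projection $\supp\nu$
is the graph of $\ga$ over it, which is exponentially stable.

Finally, let \eqref{global} hold for some $\beta$. Then $\beta\le-\lambda_\mA$
by Lemma~\ref{lin}. Take $x\equiv(\rho,\ldots,\rho)$, divide by $\rho$, and let
$\rho\to\infty$. Variation of constants gives
$\exp(-\int_0^ta_i(\ws)\,ds)\le ke^{-\beta t}$. Taking logarithms, integrating
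with respect to any invariant measure and letting $t\to\infty$, we get
$\beta\le\underline a$.
\end{proof}

The sets which are minimal over the supports cannot be replaced in general by
the minimal sets. The next result says exactly when they can.

\begin{teor}\label{bases}
The following properties of the base flow are equivalent.
\begin{itemize}
\item[(a)] The support of every ergodic measure is minimal.
\item[(b)] For every family \eqref{model} whose minimal sets are all
exponentially stable, $\mA$ is a copy of the base.
\end{itemize}
\end{teor}
\begin{proof}
Theorem~\ref{main} shows that (a) implies (b). Suppose that $\nu$ is ergodic
and that its support is not minimal. Take $g$ from {\bf R2}, a constant
$a>\max|g|$, and a bounded smooth $f$ with $0\le\dot f\le1$ and $f(y)=y$ near
$0$. The solutions of
\[
 \dot y=-a\,y+(a+g(\wt))\,f(y)
\]
satisfy $y\dot y\le g(\wt)\,y^2$. If $\Lambda\subseteq\W$ is minimal, it does not
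carry $\nu$, so that \eqref{KB} holds on $\Lambda$ for some $\beta>0$. Hence
the minimal sets of the semiflow are the sets $\Lambda\times\{0\}$, and they
are exponentially stable.

There is $\w$ with $\int_{-T}^0g(\ws)\,ds\ge-1$ for all $T\ge0$. Otherwise, by
compactness, each $\w$ would violate this inequality for some $T$ in a fixed
interval $[0,T_0]$. Concatenation would give
$\int_{-T}^0g(\ws)\,ds\le K-T/T_0$ for all $\w$ and $T$, contrary to
$\int g\,d\nu=0$. For this $\w$ and all small $\ep$, the function
$\ep\exp\int_0^tg(\ws)\,ds$ is a bounded solution on $(-\infty,0]$. Thus
$\mA_\w$ is not a singleton.
\end{proof}

\subsection{Copies of a minimal base}
Over a minimal base, and in particular in the almost periodic case, neither a
rate nor any uniformity has to be assumed.

\begin{teor}\label{nonexp}
Let $\W$ be minimal. Then $\mA$ is a copy of the base if and only if all the
minimal sets are weakly stable and one of them contains an attractive point.
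\end{teor}
\begin{proof}
The necessity follows from Remark~\ref{rem}.2. Conversely, Lemma~\ref{baire}
applies to every point of $\mA$, with $\Lambda=\W$. By compactness, for each
$\ep>0$ there is $\delta(\ep)>0$ such that two points of a fiber of $\mA$ at a
distance less than $\delta(\ep)$ remain within $\ep$ for all $t\ge0$.

Let $\mM$ be minimal, and let $(\w_0,x_0)\in\mM$ and $\rho>0$ be such that every
point within $\rho$ of $x_0$ is asymptotic to it. Take $(\w,x)\in\mM$ and
$x'\in\mA_\w$ with $\n{x-x'}<\delta(\rho)$. There is a sequence $t_k\to\infty$
with $\zeta_{t_k}(\w,x)\to(\w_0,x_0)$ and $\zeta_{t_k}(\w,x')\to(\w_0,x_0')$,
where $\n{x_0-x_0'}\le\rho$. Given $\ep>0$, the orbits of these two limits are
closer than $\delta(\ep)$ at some time $T$. The same happens to those of
$(\w,x)$ and $(\w,x')$ at time $t_k+T$ if $k$ is large. So $x$ and $x'$ are
asymptotic.

By Lemma~\ref{pinch}, the open set $\{\w\mid\diam\mA_\w<\delta(\ep)\}$ is
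nonempty. Every backward semiorbit of $\W$ meets it, and hence
$\diam\mA_\w\le\ep$ for all $\w$. Since $\ep$ is arbitrary, the proof is
complete.
\end{proof}

\section{The optimal condition on the coefficients}\label{sec4}
Let $a,c,\Pi>0$ and $b\ge0$. We denote by $\mN(a,b,c,\Pi)$ the class of all the
families \eqref{model}, with arbitrary $n$, $r$ and $\W$, such that:
\begin{itemize}
\item[-] $a_i$, $b_{ij}$ and $c_{ij}$ are constants, with $a_i\ge a$,
$\sum_j|b_{ij}|\le b$ and $\sum_j|c_{ij}|\le c$;
\item[-] $|\dot f_j|\le1$;
\item[-] there are $L,J>0$ with $LJ\le\Pi$ such that the delays $\tau_{ij}$ are
$L$-Lipschitz and the inputs $t\mapsto I_i(\wt)$ are $J$-Lipschitz.
\end{itemize}
The product $LJ$ is the natural parameter, since it is unchanged when $y$ is
rescaled.

\begin{teor}\label{sharp}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] $b+c+2\sqrt{c\,\Pi}\le a$.
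\item[(b)] For every family in $\mN(a,b,c,\Pi)$, $\mA$ is a copy of the base
and \eqref{global} holds.
\item[(c)] For every two-neuron model in $\mN(a,b,c,\Pi)$ with $C^\infty$ data
and periodic input, $\mA$ is a copy of the base.
\end{itemize}
\end{teor}

\subsection{Sufficiency}
It is enough to find one solution with a small derivative. We do this by
propagating a bound for the derivative through a fixed point operator, a usual
device for SDDEs (see e.g.~\cite{ygll}).

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)}]
Fix $\w$ and set $V:=\sqrt{J/(cL)}$. For $y\colon\R\to\R^n$, let $G_i[y](t)$ be
the right-hand side of \eqref{model} without the decay term. There is $\rho$
with $|G_i[y]|\le a\rho$ for all $y$. If $y$ is $V$-Lipschitz, then $G_i[y]$
has Lipschitz constant
\[
 bV+cV(1+LV)+J=V\big(b+c+2\sqrt{cLJ}\big)\le aV.
\]
So the operator with components $\int_0^\infty e^{-a_is}G_i[y](t-s)\,ds$
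preserves the set of $V$-Lipschitz functions bounded by $\rho$. For the
compact-open topology, the operator is continuous and this convex set is
compact. The Schauder--Tychonoff theorem provides a bounded $V$-Lipschitz
solution $\bar y$ on $\R$.

If $y$ is any other solution, then $z:=y-\bar y$ satisfies
\[
 |\dot z_i(t)+a_iz_i(t)|\le(b+c+cLV)\,\n{z_t}_C
 \le\big(a-\sqrt{cLJ}\big)\,\n{z_t}_C\,.
\]
By {\bf R4}, $\bar y$ is the only solution which is bounded on $\R$. The
solutions of the variational equation along $\bar y$ satisfy the same
inequality, whose constants do not depend on $\w$. Hence $\lambda_\mA<0$, and
Theorem~\ref{main} applies.
\end{proof}

\subsection{Optimality}
It is obvious that (b) implies (c). The remaining implication rests on the next
construction.

\begin{prop}\label{counter}
Let $a>b+c$, $4cJ>(a-b-c)^2$ and $\alpha>1$. Then
$\mN(a,\alpha b,\alpha c,\alpha^3J)$ contains a two-neuron model with
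$C^\infty$ data and periodic input which has an unstable periodic solution.
\end{prop}

The idea is the following. A ramp created by the input returns once per delay
interval, and the state dependence makes it steeper each time. When a very steep
ramp returns, two neurons with different time scales become unstable during a
window of time. The period is chosen so that the perturbation amplified in one
window is carried by the delayed terms to the beginning of the next one. We work
in a singular limit of the type studied by Mallet-Paret and
Nussbaum~\cite{mpnu}.

\begin{proof}
Write $\alpha_1:=1$, $\alpha_2:=\alpha$ and $i':=3-i$. We will define a smooth
periodic function $Y$, activations $f_i$ and a delay $\tau$, and set
\[
 \eta(t):=t-\tau(Y(t),Y(t))\,,\qquad
 Q_i:=aY-bf_i(Y)-cf_{i'}(Y\circ\eta)\,.
\]
Then, for any $\ep>0$, $(Y,Y)$ solves the system
\begin{equation}\label{slow}
 \frac{\ep}{\alpha_i}\,\dot y_i=-a\,y_i+bf_i(y_i)
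 +cf_{i'}\big(y_{i'}(t-\tau(y(t)))\big)+Q_i(t)+\frac{\ep}{\alpha_i}\,\dot Y(t)\,,
 \quad i=1,2\,.
\end{equation}
The parameters $p_*$, $\mu$, $R$ and $\ep$ will be fixed in this order.

\smallskip\noindent
\emph{Step 1: the slopes.} For $p\in[0,J]$ set $v_0(p):=0$ and, as long as the
denominator is positive,
\begin{equation}\label{rec}
 v_m:=\frac{p+c\,v_{m-1}}{a-b-c\,v_{m-1}}\,,\qquad\text{i.e.,}\qquad
 (a-b)\,v_m=p+c\,v_{m-1}(1+v_m)\,.
\end{equation}
These functions vanish at $p=0$ and increase with $p$ and with $m$. If
$c\,v_m(J)<a-b$ for all $m$, then $v_m(J)$ converges to a real root of
$cv^2-(a-b-c)v+J$, and there is none. So there is a least $N\ge2$ with
$c\,v_{N-1}(J)\ge a-b$. Let $p_0\in(0,J]$ satisfy $c\,v_{N-1}(p_0)=a-b$. Then
$v_1,\ldots,v_N$ are smooth on $[0,p_0)$, and $v_N(p)\to\infty$ as
$p\uparrow p_0$.

For $p_*\in(0,p_0)$, $\theta:=c\,v_N(p_*)/2$ and $\mu\in[0,1]$, consider
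\[
 M:=\begin{bmatrix}-a+b\mu-\theta&\theta\\-\alpha\theta&\alpha(\theta-a)\end{bmatrix}.
\]
For $\mu=0$, its determinant is $\alpha a^2$ and its trace is
$(\alpha-1)\theta-(\alpha+1)a$. We fix $p_*$ so close to $p_0$ that, for all
small $\mu$, the eigenvalues of $M$ are real and satisfy $\lambda>\lambda'>0$.
Let $\xi$ and $\xi^*$ be right and left eigenvectors for $\lambda$, with
$\xi_1=1$ and $\xi^*\xi=1$. None of their entries vanishes, since the
off-diagonal entries of $M$ are not zero.

\smallskip\noindent
\emph{Step 2: the periodic solution.} Let $p_1\colon\R\to[0,p_*]$ be smooth,
compactly supported, and equal to $p_*$ near $0$. For $2\le m\le N$ define
$\eta_m$ and $p_m$ by
\[
 \dot\eta_m=1+v_m(p_{m-1}(\eta_m))\,,\qquad\eta_m(0)=0\,,\qquad
 p_m:=p_{m-1}\circ\eta_m\,.
\]
Set $w_m:=v_m\circ p_m$ for $1\le m\le N$, and $w_{N+1}:=(c/a)\,w_N$. These
functions are smooth, nonnegative, compactly supported, and equal to positive
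constants near $0$. By \eqref{rec}, $(a-b)\,w_1=p_1$ and
\begin{equation}\label{pulse}
 \dot\eta_m=1+w_m\,,\qquad(a-b)\,w_m-c\,\dot\eta_m\,(w_{m-1}\circ\eta_m)=p_m
 \qquad\text{for $2\le m\le N$}\,.
\end{equation}
Fix $h>0$ with $p_N=p_*$ on $[0,h]$. Define the levels
\[
\begin{gathered}
 x_m:=\sum_{1\le k<m}\int_\R w_k+\int_{-\infty}^0w_m\quad(1\le m\le N)\,,\qquad
 H:=\sum_{k=1}^N\int_\R w_k\,,\\
 x_{N+1}:=H+1+\int_{-\infty}^0\!w_{N+1}\,,\quad
 x^*:=x_{N+1}+\int_0^h\!w_{N+1}\,,\quad H':=H+1+\int_\R w_{N+1}\,.
\end{gathered}
\]
Take bounded smooth functions $\phi$, $f_1$ and $f_2$, with derivatives in
$[0,1]$ and with $\phi$ independent of $\mu$, such that
\[
 \phi(x)=f_1(x)=f_2(x)=x\ \text{ on $[0,H]$}\,,\qquad
 \dot\phi=\dot f_2=0,\ \ \dot f_1=\mu\ \text{ on $[H+1,H']$}\,.
\]
For a large $R$, we will have $\tau(x,x)=R-\phi(x)$ and $r=2R$. Set
\[
 t_{-1}:=-R\,,\quad t_0:=0\,,\quad t_m:=t_{m-1}+R-\phi(x_m)\ \ (1\le m\le N+1)\,,
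\]
and $P:=t_{N+1}+h+R$. The $P$-periodic smooth function $Y$ is defined as
follows. For $|s|\le R/3$,
\[
 Y(s):=0\,,\qquad Y(t_m+s):=x_m+\int_0^sw_m\quad(1\le m\le N+1)\,.
\]
In the gap following $t_N$ it goes from $H$ to $H+1$, and in the gap following
$t_{N+1}$ it goes from $H'$ to $0$, in both cases with slope $O(1/R)$. It is
constant in the other gaps. Note that $\eta(t)=t-R+\phi(Y(t))$ satisfies
$\eta(t_m)=t_{m-1}$ for $0\le m\le N+1$.

Let us estimate $\dot Q_i$ at $t=t_m+s$ for $|s|\le R/4$.
\begin{itemize}
\item[-] If $m=1$, then $\dot Y(\eta(t))=0$, and $\dot Q_i(t)=p_1(s)$.
\item[-] If $2\le m\le N$, then $\eta(t)=t_{m-1}+\eta_m(s)$ and
$\dot Q_i(t)=p_m(s)$, by \eqref{pulse}.
\item[-] If $m=N+1$, then $\eta(t)=t_N+s$, and
$\dot Q_i(t)=-b\dot f_i(Y(t))\,w_{N+1}(s)=O(\mu)$.
\item[-] If $m=0$, then $\dot Y(t)=0$ and $Y(\eta(t))\in[H+1,H']$, so that
$\dot Q_i(t)=O(\mu)$.
\end{itemize}
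At any other time of the period, both $t$ and $\eta(t)$ are at a distance at
least $R/4-O(1)$ from all the points $t_m$ modulo $P$. Hence $\dot Y(t)$,
$\dot Y(\eta(t))$ and $\dot Q_i(t)$ are $O(1/R)$. Altogether,
\begin{equation}\label{Qbound}
 |\dot Q_i|\le J\qquad\text{if $\mu>0$ is small and $R$ is large}\,.
\end{equation}

\smallskip\noindent
\emph{Step 3: the delay and the variational equation.} We take
\begin{equation}\label{tau}
 \tau(y):=R-\phi(y_1)-q(y_1)\,\psi(y_2-y_1)\,,\qquad
 \psi(x):=\kappa\tanh(x/\kappa)\,,
\end{equation}
where $0<\kappa\le1$ and $q=q_0+q_1$. The function $q_0\colon\R\to[0,1]$ is
smooth and supported in $(0,H)$. Near $x_m$, for $1\le m\le N$, it equals $1$ if
$m$ is odd and $0$ if $m$ is even. For the moment $q_1$ equals $1/2$ on
$(x_{N+1},x^*)$ and $0$ elsewhere; it will be smoothed in Step~6. With
$\ell:=(\dot\phi(Y)-q(Y),\,q(Y))$, the variational equation along $(Y,Y)$ is
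\begin{equation}\label{var}
 \frac{\ep}{\alpha_i}\,\dot z_i=-(a-b\dot f_i(Y))\,z_i
 +c\dot f_{i'}(Y\circ\eta)\big[z_{i'}\circ\eta+(\dot Y\circ\eta)\,\ell\cdot z\big]\,.
\end{equation}
It does not depend on $\kappa$. Let $S$ and $T$ be its evolution operators on
$C$, from $t_{-1}$ to $t_{N+1}$ and from $t_{N+1}$ to $t_{N+1}+h=t_{-1}+P$
respectively. Then $TS$ is the monodromy operator.

We have $|\ell_1|+|\ell_2|\le1$, and $\ell(t_{N+1}+s)=0$ if $|s|\le R/4$ and
$s\notin(0,h)$. Going through the cases of Step~2, we see that
\begin{equation}\label{gap}
 c\,|\dot f_{i'}(Y\circ\eta)\,(\dot Y\circ\eta)|\,(|\ell_1|+|\ell_2|)
 \le c\,v_{N-1}(p_*)<a-b\qquad\text{on $[t_{-1},t_{N+1}]$}
\end{equation}
if $\mu$ is small and $R$ is large. We now fix $\mu>0$ and $R$ so that all the
previous requirements hold, $R/2\le\tau\le r$, $h<R/2$ and $P\ge r$. From here
on, $O(\cdot)$ and $o(\cdot)$ refer to $\ep\to0$.

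Let $\gamma:=a-b-c\,v_{N-1}(p_*)$. By \eqref{gap}, at a time of
$[t_{-1},t_{N+1}]$ at which $|z_i|=|z|>0$ we have
$(\ep/\alpha_i)\frac{d}{dt}|z_i|\le-\gamma|z_i|+c\,|z\circ\eta|$. So, on each
subinterval of length at most $R/2$, $|z|$ is bounded by $\max(1,c/\gamma)$
times its previous supremum. Therefore $\n{S}=O(1)$.

\smallskip\noindent
\emph{Step 4: amplification.} For $t=t_{N+1}+s$ with $0<s<h$, \eqref{var} reads
\[
 \ep\dot z=Mz+g(s)\,,\qquad g_i(s):=\alpha_i\,c\,z_{i'}(t_N+s)\,.
\]
The function $g$ is determined by the state $x:=z_{t_{N+1}}$. Hence
\begin{equation}\label{chi}
 \chi(x):=\xi^*\Big(z(t_{N+1})+\frac1\ep\int_0^he^{-\lambda s/\ep}g(s)\,ds\Big)
\end{equation}
defines a linear functional on $C$, of norm $O(1)$. Since
$e^{Ms}=e^{\lambda s}\xi\xi^*+e^{\lambda's}(\mathrm{Id}-\xi\xi^*)$, variation of
constants gives
\[
 z(t_{N+1}+s)=e^{\lambda s/\ep}\chi(x)\,\xi+O(e^{\lambda'h/\ep})\,\n{x}_C
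\]
uniformly for $s\in[0,h]$. This is also true for $s\in[-r,0]$, where both
$z(t_{N+1}+s)$ and $e^{\lambda s/\ep}\chi(x)\,\xi$ are $O(1)\n{x}_C$. Defining
$e_\ep\in C$ by $e_\ep(s):=e^{\lambda s/\ep}\xi$, we conclude that
\begin{equation}\label{rank}
 \n{e^{-\lambda h/\ep}\,TS-E}=o(1)\,,\qquad\text{where }\ Ex:=\chi(Sx)\,e_\ep\,.
\end{equation}

\smallskip\noindent
\emph{Step 5: transport.} We claim that
$\liminf_{\ep\to0}|\chi(Se_\ep)|>0$. Let $z$ solve \eqref{var} with
$z_{t_{-1}}=e_\ep$. By Step~3, $z=O(1)$ up to time $t_{N+1}$. For each $m$, let
$i=1$ if $m$ is odd and $i=2$ if $m$ is even. We prove by induction on
$m=-1,\ldots,N$ that
\begin{itemize}
\item[(1)] $\liminf_{\ep\to0}\min_{[t_m-k\ep,\,t_m]}z_i>0$ for each $k>0$;
\item[(2)] $z_i\ge-o(1)$ near $t_m$;
\item[(3)] if $m\ge0$, then $z_{i'}=o(1)$ near $t_m$.
\end{itemize}
Here ``near'' means uniformly on a neighborhood independent of $\ep$.

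For $m=-1$, we have $z_1(t)=e^{\lambda(t-t_{-1})/\ep}$ to the left of $t_{-1}$.
Just to the right, $\ep\dot z_1=-(a-b\mu)z_1+c\,z_2\circ\eta$, and
$z_2\circ\eta=o(1)$ by the definition of $e_\ep$. This proves (1) and (2).
Near $t_0$, the equations are
\[
 \ep\dot z_1=-(a-b)\,z_1\,,\qquad
 \frac\ep\alpha\,\dot z_2=-(a-b)\,z_2+c\mu\,z_1\circ\eta+c\mu\,(\dot Y\circ\eta)\,z_1\,.
\]
Near $t_m$, for $1\le m\le N$, the choice of $q_0$ gives $\ell\cdot z=z_{i'}$.
So, with $v:=v_{m-1}(p_*)$,
\[
 \frac\ep{\alpha_{i'}}\,\dot z_{i'}=-(a-b-cv)\,z_{i'}+c\,z_i\circ\eta\,,\qquad
 \frac\ep{\alpha_i}\,\dot z_i=-(a-b)\,z_i+c\,z_{i'}\circ\eta+cv\,z_{i'}\,.
\]
The roles of $i$ and $i'$ are exchanged from $m-1$ to $m$, so that here
$z_i\circ\eta=o(1)$ by (3) for $m-1$. In both cases we use variation of
constants from a fixed time slightly smaller than $t_m$. The initial value
contributes $o(1)$ on a smaller neighborhood. The first equation yields (3).
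The second one and (2) for $m-1$ then yield, near $t_m$,
\[
 z_i(t)\ge\frac{\gamma_1}{\ep}\int_{t-\ep}^t\max\big(z_{i'}(\eta(s)),0\big)\,ds-o(1)\,,
\]
with $\gamma_1>0$ independent of $\ep$. This proves (2). It also proves (1),
since $\eta$ is affine and increasing near $t_m$ and $\eta(t_m)=t_{m-1}$.

Now let $i$ correspond to $m=N+1$. Just to the left of $t_{N+1}$ we have
$\ell=0$, and the same argument shows that $z_{i'}(t_{N+1})=o(1)$ and
$\liminf z_i(t_{N+1})>0$. By (2) and (3) for $m=N$, we have $g_i\ge-o(1)$ and
$g_{i'}=o(1)$ near $s=0$; and $g=O(1)$ on $[0,h]$. So the vector in parentheses
in \eqref{chi} has $i'$-th component $o(1)$, while its $i$-th component is
bounded away from $0$. Since $\xi^*_i\ne0$, the claim follows.

\smallskip\noindent
\emph{Step 6: conclusion.} The rank-one operators $E$ are uniformly bounded,
and there is $\gamma_0>0$ such that their eigenvalue $\varrho:=\chi(Se_\ep)$
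satisfies $|\varrho|\ge2\gamma_0$ for small $\ep$. The resolvent
$(\sigma-E)^{-1}=\sigma^{-1}(\mathrm{Id}+E/(\sigma-\varrho))$ is uniformly
bounded on the circle $|\sigma-\varrho|=\gamma_0$. By \eqref{rank}, for small
$\ep$ the Riesz projection of $e^{-\lambda h/\ep}TS$ associated to this circle
is defined and not zero. So the spectral radius of $TS$ is at least
$\gamma_0e^{\lambda h/\ep}$. We fix $\ep$ for which this number exceeds $1$ and
$\alpha J+\ep\max|\ddot Y|\le\alpha^2J$.

Next we approximate $q_1$ pointwise by smooth functions with values in $[0,1/2]$
and support in $(x_{N+1},x^*)$. This changes neither $Y$ nor $Q_i$. The
coefficients of \eqref{var} converge in $L^1$ over a period, so that the
monodromy operators converge in norm and the Riesz projection persists. We can
thus take $q$ smooth and keep the spectral radius greater than $1$. This radius
is the same on $W$, since $TS$ maps $C$ boundedly into $W$. By
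Lemma~\ref{lin}(i) and {\bf R3}, applied to the period map, $(Y,Y)$ is an
unstable solution of \eqref{slow}.

The delay \eqref{tau} satisfies
\[
 |\partial_1\tau|+|\partial_2\tau|\le|\dot\phi-q\dot\psi|+q\dot\psi+|\dot q\,\psi|
 \le1+\kappa\max|\dot q|\le\alpha
\]
if $\kappa$ is small. Finally, let $\rho$ bound $|f_1|$ and $|f_2|$, and take
$y(\ep t)/\rho$ as the new unknown. Then \eqref{slow} becomes a two-neuron
model with decays $\alpha_ia$, weights $\alpha_ib$ and $\alpha_ic$, and
activations $f_i(\rho\,\cdot)/\rho$. Its delay $\tau(\rho\,\cdot)/\ep$ has
Lipschitz constant $\alpha\rho/\ep$. By \eqref{Qbound}, its inputs
$(\alpha_iQ_i+\ep\dot Y)(\ep t)/\rho$ have Lipschitz constant
$\alpha^2J\ep/\rho$. The product of these constants is $\alpha^3J$.
\end{proof}

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(a)} in Theorem~\ref{sharp}]
Suppose that (a) fails. If $b+c\ge a$, take decays $a$, weights $ab/(b+c)$ and
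$ac/(b+c)$, a constant delay, null inputs, and activations which agree with the
identity near $0$. Then $(x,x)$ is an equilibrium for all small $x$, and (c)
fails. If $b+c<a$, then $4c\Pi>(a-b-c)^2$. For $\alpha>1$ close to $1$,
Proposition~\ref{counter} applies to $(a,b/\alpha,c/\alpha,\Pi/\alpha^3)$, and it
gives a two-neuron model in $\mN(a,b,c,\Pi)$ with an unstable solution. By
Remark~\ref{rem}.2, its attractor is not a copy of the base.
\end{proof}

\begin{nota}
The optimality refers to the whole class, in which the size of the delay is not
restricted. A particular network may be convergent beyond the threshold, and we
do not determine the threshold for a prescribed value of $r$.
\end{nota}

\section{A quasi-periodic example}\label{sec5}
The family simulated in Section~4 of \cite{emno}, whose base is the $2$-torus,
can be written as
\begin{equation}\label{ex}
\left\{
\begin{aligned}
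 \dot y_1&=-a_1y_1-(c_1+0.1)\tanh y_1+c_1\tanh y_2(t-\tau)+0.4\,,\\
 \dot y_2&=-a_2y_2-(c_2-0.3)\tanh y_2+c_2\tanh y_1(t-\tau)+0.4\,,
\end{aligned}\right.
\end{equation}
where $\tau=1-\sin(\delta\,(y_1(t)+y_2(t)))$ and
\[
\begin{aligned}
 a_1&=1-0.3\cos(\theta_1+\sqrt2\,t)\,,&\qquad c_1&=1.4-\sin(\theta_2+t)\,,\\
 a_2&=1.2-0.3\sin(\theta_1+\sqrt2\,t)\,,& c_2&=1.3-0.3\cos(\theta_2+t)\,.
\end{aligned}
\]
Proposition~4.3 of \cite{emno} shows that $\mA$ is a copy of the base for
unspecified small values of $|\delta|$. Whether this includes $\delta=0.1$, the
value used in the simulations, is left undecided. Their estimates can be
completed by using a weighted norm.

\begin{prop}
If $|\delta|\le0.1$, then the global attractor of \eqref{ex} is a copy of the
base, and \eqref{global} holds.
\end{prop}
\begin{proof}
We first check that the solutions in $\mA$ take values in the rectangle
$[0.28,0.58]\times[0.30,0.61]$, which was found numerically in \cite{emno}. Up
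to $10^{-5}$, the values of $\tanh$ at $0.28$, $0.58$, $0.30$ and $0.61$ are
$0.27291$, $0.52267$, $0.29131$ and $0.54413$. It follows that both right-hand
sides of \eqref{ex} are always negative at the constant state $(0.58,0.61)$ and
always positive at $(0.28,0.30)$. Let $k_i$ be the maximum of $x_i(0)$ on $\mA$,
and suppose that
\[
 d:=\max(\tanh k_1-\tanh0.58,\ \tanh k_2-\tanh0.61)>0\,.
\]
Let $i$ be an index giving $d$. At a point of $\mA$ where $y_i=k_i$ we have
$\dot y_i=0$. But comparison with the state $(0.58,0.61)$ gives
$\dot y_1<-(a_1+0.1)\,d$ if $i=1$, and $\dot y_2<-(a_2-0.3)\,d$ if $i=2$. This
contradiction proves the upper bounds, and the lower ones are analogous.

Substituting these bounds in \eqref{ex}, we get on $\mA$
\[
\begin{gathered}
 |\dot y_1|\le0.97\,,\qquad|\dot y_2|\le0.79\,,\\
 0.726\le\tanh'y_1\le0.926\,,\qquad0.703\le\tanh'y_2\le0.916\,.
\end{gathered}
\]
Let $z$ solve the variational equation, and set $\tilde z:=(z_1/1.02,\,z_2)$.
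Then $|\nabla\tau\cdot z(t)|\le0.202\,|\tilde z(t)|$. Hence
$|\dot{\tilde z}_i+A_i\tilde z_i|\le B_i\n{\tilde z_t}_C$, with
\[
\begin{aligned}
 A_1&\ge0.7+0.726\,(c_1+0.1)\,,&\quad
 B_1&=0.916\,c_1\,(1+0.79\cdot0.202)/1.02\le1.042\,c_1\,,\\
 A_2&\ge0.9+0.703\,(c_2-0.3)\,,&
 B_2&=0.926\,c_2\,(1.02+0.97\cdot0.202)\le1.126\,c_2\,.
\end{aligned}
\]
Since $c_1\le2.4$ and $c_2\le1.6$, we have $A_i-B_i\ge0.01$ for $i=1,2$. By
{\bf R4}, $\lambda_\mA<0$, and Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
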